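\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tmix}{T_{\rm mix}}

\begin{document}
\title[FA1f on trees]{Fredrickson-Andersen one spin facilitated model on trees: a phase transition out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fredrickson-Andersen one spin facilitated model (FA1f) on the $k$-ary tree of height $h$. For every vacancy density $q$ its spectral gap is bounded below uniformly in $h$. We prove that the mixing time nevertheless has a phase transition: it is $\exp(\Theta(\sqrt h))$ for small $q$ and $O(h^2)$ for large $q$. When $k$ is large the change takes place at $q$ of order $k^{-1/2}$. The upper bound $\exp(O(\sqrt h))$ holds for every $q$. The low density phase is also visible on infinite trees, where finitely many empty sites do not lead to equilibrium, new stationary measures appear, and initial laws with exponentially bounded distances to the empty sites may relax more slowly than any stretched exponential.
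\end{abstract}

\maketitle

\section{Introduction}

The FA1f model \cite{FA} is the simplest non-oriented kinetically constrained spin model. These particle systems are used in physics to describe the slowing down of a liquid near the glass transition (see the monograph \cite{HT}). Every site of a graph is either empty or filled. A site with an empty neighbour is resampled at rate one, and becomes empty with probability $q$ and filled with probability $p=1-q$. Small $q$ corresponds to low temperature. The Bernoulli product measure $\mu$ is reversible. However the filled configuration never moves, the process is not attractive and the log-Sobolev constant grows with the volume, so the usual tools say little about the evolution far from $\mu$.

At equilibrium the value of $q$ has no qualitative effect. For every $q>0$ the spectral gap is positive on $\mathbb Z^d$ \cite{CMRT}, and on finite connected graphs it is bounded below independently of the size, once the filled configuration is discarded \cite{CMRT2}.

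Out of equilibrium, Blondel, Cancrini, Martinelli, Roberto and Toninelli \cite{BCMRT} proved exponential or stretched exponential convergence to $\mu$ on graphs of polynomial growth when $q>1/2$. They expected the restriction on $q$ to be unnecessary, and they observed that their method gives nothing on regular trees. The later results on exponential convergence \cite{MV}, fronts \cite{BDT}, cutoff \cite{E} and linear mixing \cite{HFT} also require $q$ to exceed a threshold. It is conjectured in \cite{MST} that, for every $q$, one empty site is enough for convergence on $\mathbb Z$ and that the mixing time of a box of $\mathbb Z^d$ is linear in its side. The same paper shows that on $\mathbb Z$ all stationary measures are mixtures of $\mu$ and of the filled configuration. The question behind these conjectures is whether FA1f can have a low temperature phase which the spectral gap does not detect.

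\smallskip
We prove that on trees it does. On the $k$-ary tree of height $h$ the mixing time is $\exp(\Theta(\sqrt h))$ when $q$ is below an explicit threshold, and polynomial in $h$ above a second threshold. The two thresholds have the same order in $k$. In the first regime the tree analogues of the three statements of \cite{MST} just recalled are false, and the theorem of \cite{BCMRT} does not extend to all graphs of bounded degree. This transition differs from those of the constrained models on trees studied in \cite{MT,CMRT3}, which come from the breaking of ergodicity and at which the gap closes.

The mechanism is the following. At small $q$ vacancies drift to the leaves faster than they branch, so that they visit few subtrees. A subtree sends vacancies back to its neighbours only after it has equilibrated. As a result the equilibration time doubles every $\sqrt h$ levels or so.

The closest earlier work concerns the frog model. Its cover time on trees has a transition with the same scale $\exp(\sqrt h)$, by results of Hermon \cite{He} and of Hoffman, Johnson and Junge \cite{HJJ}, and we take from them the idea of a recursion over blocks of $\sqrt h$ levels. Escape to infinity on trees is classical for the contact process \cite{P,L}, and is also known for the Williams--Bjerknes model \cite{LTV}. All these systems are monotone. For FA1f the difficulty is that the rest of the tree may destroy the vacancies of a subtree, and that at small $q$ no supercritical contact process is available for comparison. Our main tool is an estimate, valid for every $q$ and every configuration outside the subtree, which shows that this destruction is exponentially unlikely.

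\smallskip
The paper is organized as follows. Section \ref{s:not} contains the notation and the results. In Section \ref{s:escape} we show that vacancies spread slowly at low density, and in Section \ref{s:pers} we prove the persistence estimate. Section \ref{s:cells} explains how vacancies settle in small subtrees and how these produce equilibrium. The main theorem is proved in Section \ref{s:main}, and infinite trees are treated in Section \ref{s:inf}.

\section{Notation and Results}\label{s:not}

\subsection{The graphs}
Fix $k\ge2$. Let $T$ be the rooted tree in which all leaves are at distance $h\geq 1$ from the root and every other site has $k$ children. We write $d(\cdot,\cdot)$ for the graph distance, $\bar x$ for the parent of $x$, and $T_x$ for the subtree formed by $x$ and the sites below it. The \emph{height} of $x$ is its distance from the leaves of $T_x$.

We also consider two infinite graphs. One is the regular tree of degree $k+1$. The other is the \emph{canopy tree} $\bigcup_{i\ge0}T_{x_i}$, where $T_{x_i}$ is a $k$-ary tree of height $i$ and $x_{i+1}$ is the parent of $x_i$.

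\subsection{The probability space}
A configuration is an element $\eta$ of $\{0,1\}^V$, where $V$ is the vertex set. The site $x$ is \emph{empty} if $\eta(x)=0$. A set of sites is \emph{filled} if it contains no empty site. We denote by $\eta^x$ the configuration flipped at $x$, and by $\xi^x(\eta)$ the distance from $x$ to the nearest empty site.

Fix $q\in(0,1)$ and let $\mu$ be the product measure under which each site is empty with probability $q$. For finite $A$, let $\hat\mu_A$ be its marginal on $A$ conditioned on $A$ not being filled. The mean and the variance with respect to $\eta(x)$ alone are $\mu_x$ and $\Var_x$. The letters $c,C$ denote positive constants that depend only on $k$ and $q$ and may change at each occurrence.

\subsection{The Markov process}
Let $c_x(\eta)$ be the indicator that $x$ has an empty neighbour, and put $\pi_x(\eta)=q\eta(x)+p(1-\eta(x))$. The FA1f process $(\eta_t)_{t\ge0}$ has generator
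\[
\cL f(\eta)=\sum_x c_x(\eta)\pi_x(\eta)\,[f(\eta^x)-f(\eta)]=\sum_xc_x\,(\mu_xf-f)(\eta).
\]
No boundary condition is added at the leaves. We construct the process from independent rate one Poisson clocks. Each ring carries a coin equal to $0$ with probability $q$ and to $1$ otherwise, and at a ring at $x$ the coin replaces $\eta(x)$ if $c_x=1$. The associated filtration is $(\cF_t)$, and $\bbP_\eta$, $\bbP_\nu$ are the laws with initial configuration $\eta$ or initial law $\nu$.

On $T$ the process is ergodic on the configurations with an empty site, with reversible measure $\hat\mu_T$. Its mixing time is
\[
\Tmix(h)=\inf\Big\{t\colon \max_{\eta\not\equiv1}\|\bbP_\eta(\eta_t\in\cdot)-\hat\mu_T\|_{\rm TV}\le\tfrac14\Big\}.
\]

\subsection{Main Results}
The low density regime is defined by
\begin{equation}\label{low}
\frac qp<\frac1{2\sqrt k}-\frac1{k+1}.
\end{equation}
The right-hand side is positive for every $k\ge2$.

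\begin{Theorem}\label{main}
Let $k\ge2$ and $q\in(0,1)$.
\begin{enumerate}
\item[(i)] For all $h$, $\Tmix(h)\le e^{C\sqrt h}$.
\item[(ii)] If \eqref{low} holds, then $\Tmix(h)\ge e^{c\sqrt h}$ for all large $h$.
\item[(iii)] If $q>1/2$ or $q\ge4/\sqrt k$, then $\Tmix(h)\le Ch^2$ for all $h$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{infinite}
Assume \eqref{low}.
\begin{enumerate}
\item[(i)] On the regular tree of degree $k+1$, the process started with finitely many empty sites converges in law to the filled configuration.
\item[(ii)] On the same tree there is a stationary measure which is not a mixture of $\mu$ and of the filled configuration.
\item[(iii)] On the canopy tree there are an initial law $\nu$, a number $\theta>1$ and a site $z$ such that $\sup_x\nu(\theta^{\xi^x})<\infty$ and, for all large $t$,
\[
|\bbP_\nu(\eta_t(z)=0)-q|\ge e^{-C(\log t)^2}.
\]
\end{enumerate}
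\end{Theorem}

\begin{remark}
The spectral gap alone gives $\Tmix(h)\le Ck^h$, and we know of no better earlier bound at small $q$. The assumption on $\nu$ in Theorem \ref{infinite}(iii) is that of \cite[Theorem 2.1]{BCMRT}. Hence the conditions on the density and on the growth in that theorem cannot both be removed.
\end{remark}

\begin{remark}
For large $k$ the transition lies between $(1+o(1))/(2\sqrt k)$ and $4/\sqrt k$. We do not prove that there is a single critical density, and we do not expect the exponent $2$ in Theorem \ref{main}(iii) to be optimal. Our results do not decide the conjectures on $\mathbb Z^d$.
\end{remark}

\section{Escape of zeros at low density}\label{s:escape}

In this section we assume \eqref{low}, and the process runs on any tree with degrees at most $k+1$. A site is \emph{regular} if its degree is exactly $k+1$.

\begin{Proposition}\label{slow}
Let $T_x$ be a $k$-ary tree of height $i$, joined to the rest of the graph by one edge at $x$. Suppose that $T_x\setminus\{x\}$ is filled in $\eta$. If $i$ is large, then for every leaf $z$ of $T_x$
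\[
\bbP_\eta\big(\eta_s(z)=0\text{ for some }s\le e^{c\sqrt i}\big)\le e^{-c\sqrt i}.
\]
\end{Proposition}

\subsection{The genealogy of vacancies}
A \emph{vacancy} is a site together with a maximal time interval during which that site is empty. A vacancy born at a positive time has an empty neighbour at that time. Its \emph{mother} is the vacancy on the first such neighbour in some fixed order. This defines ancestors and descendants, and the sites along an ancestral line form a nearest neighbour path. A descendant $v'$ of $v$ is \emph{regular} if all sites on the line from $v$ to $v'$ are regular. We count $v$ among its own descendants.

The next lemma uses exponential weights, as is customary for the contact process on trees \cite{P,L}.

\begin{Lemma}\label{lyap}
There are $\beta\in(0,k^{-1/2})$ and $\lambda>0$ with the following property. Let $v$ be a vacancy born on a regular site $x$ at a stopping time $\sigma$, and let $z$ be any site. Given $\cF_\sigma$, the probability that $z$ carries a regular descendant of $v$ at time $\sigma+s$ is at most $2\beta^{d(x,z)}e^{-\lambda s}$. The probability that it ever does so is at most $2\beta^{d(x,z)}$.
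\end{Lemma}

\begin{proof}
Put $\varrho=k\beta+1/\beta$, which equals $2\sqrt k$ at $\beta=k^{-1/2}$. By \eqref{low} we can choose $\beta<k^{-1/2}$ and $a$ such that
\[
\frac{\varrho}{k+1}<a<1-\frac{q\varrho}p .
\]
The weight $w(y)=\beta^{d(y,z)}$ satisfies $\sum_{y'\sim y}w(y')\le\varrho\, w(y)$. Let $M_s$ be the set of sites carrying a regular descendant of $v$ at time $\sigma+s$, and set
\[
W_s=\sum_{y\in M_s}w(y)\big(1+a\,(1-c_y(\eta_{\sigma+s}))\big).
\]
Consider $y\in M_s$. A newborn has an empty neighbour, so the births with mother on $y$ contribute at most $q\varrho\, w(y)$ to the drift of $W$. To compute the drift of the term of $y$ itself, note that all neighbours of $y$ are unconstrained.

If $c_y=0$, then $y$ cannot flip and $c_y$ becomes $1$ at rate $(k+1)q$. The drift is $-(k+1)qa\,w(y)$. If $c_y=1$, then $y$ is filled at rate $p$ and $c_y$ becomes $0$ at rate at most $p$. The drift is at most $-p(1-a)w(y)$.

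In both cases the total contribution of $y$ is at most $-2\lambda w(y)$ for some $\lambda>0$. Hence $e^{\lambda s}W_s$ is a nonnegative supermartingale. Since $W_0\le2\beta^{d(x,z)}$ and $W_s\ge1$ when $z\in M_s$, both claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{slow}}
Let $m=\lfloor\sqrt i\rfloor$, $J=\lfloor\epsilon m\rfloor$, $S=2^J$, $b=4S$ and $K=(1-k\beta^2)^{-1}$. We fix $\epsilon\in(0,1/2)$ so small that, for large $i$,
\begin{equation}\label{param}
8Kb^3(k\beta^2)^m\le1,\qquad 5Kb^2\beta^m\le e^{-cm}.
\end{equation}
For a non-leaf site $y\in T_x$, let $\sigma_y$ be the first time at which $y$ is empty. Let $\rho_y$ be the first time at which $y$ carries a vacancy with an ancestor on a leaf of $T_y$. The set $T_y\setminus\{y\}$ is filled up to time $\sigma_y$, so $\rho_y>\sigma_y$ when $\sigma_y$ is finite. Let $u_j(t)$ be the smallest constant such that
\[
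\bbP_\eta(\rho_y\le\sigma_y+t\mid\cF_{\sigma_y})\le u_j(t)\quad\text{on }\{\sigma_y<\infty\}
\]
for all $y\in T_x$ of height $j$. We claim that, for $j\ge1$, $j+m\le i$ and $2t\le S$,
\begin{equation}\label{rec}
u_j(t)\le\frac1{2bK}\quad\Longrightarrow\quad u_{j+m}(2t)\le\frac1{2bK}.
\end{equation}

Let $y_0\in T_x$ have height $j+m$, and let $Y$ be the set of the $k^m$ sites of height $j$ in $T_{y_0}$. We call \emph{sources} all vacancies on $y_0$, and all vacancies on a site $y\in Y$ born at time $\rho_y$ or later.

Take the first vacancy on some $y'\in Y$ and follow its line backwards until it meets $y_0$ or a leaf. If it meets a leaf first, that leaf belongs to $T_y$ for some $y\in Y\setminus\{y'\}$. The line has then crossed $y$, and the vacancy at the crossing is a source. Thus the first vacancy on $y'$ is a regular descendant of a source, which lies either on $y_0$ or on some $y\in Y$ with $\rho_y<\sigma_{y'}$. We denote these events by $y_0\to y'$ and $y\to y'$. In the same way, the vacancy born on $y_0$ at time $\rho_{y_0}$ is a regular descendant of a source on some $y\in Y$, an event that we denote by $y\to y_0$.

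Suppose that $\rho_{y_0}\le\sigma_{y_0}+2t$. Iterating the last observation we find a chain $y_0\to y_1\to\dots\to y_n\to y_0$ with $n\ge1$ and
\[
\sigma_{y_0}<\sigma_{y_1}<\rho_{y_1}<\sigma_{y_2}<\dots<\sigma_{y_n}<\rho_{y_n}<\rho_{y_0}.
\]
At most one of the $n$ delays $\rho_{y_l}-\sigma_{y_l}$ exceeds $t$. Each arrow uses a source born within time $S$ of the first source on the same site, and the expected number of such sources is at most $1+S$. By Lemma \ref{lyap}, an arrow of this kind from $y$ to $y'$ has probability at most $b\beta^{d(y,y')}$, given the past at the birth of the first source on $y$. Moreover, for $y\in Y$,
\[
\sum_{y'\in Y}\beta^{d(y,y')}\le\sum_{l\ge0}k^l\beta^{2l}=K .
\]
Conditioning successively at the stopping times of the chain, we get
\[
u_{j+m}(2t)\le\sum_{n\ge1}n\,u_j(t)^{n-1}\,(bk^m\beta^m)\,(bK)^{n-1}\,(b\beta^m)\le4b^2(k\beta^2)^m .
\]
Together with \eqref{param} this proves \eqref{rec}. Under the same hypothesis, the sum over the chains that end at a given $y\in Y$ gives
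\begin{equation}\label{enter}
\bbP_\eta(\sigma_y\le\sigma_{y_0}+2t<\infty)\le b\beta^m\Big(1+\sum_{n\ge1}n\,u_j(t)^{n-1}(bK)^n\Big)\le5Kb^2\beta^m .
\end{equation}

To start the induction let $j_0=i-Jm\ge i/2$. A leaf can be reached from height $j_0$ in unit time only if the clocks ring in order along one of $k^{j_0}$ paths. Hence $u_{j_0}(1)\le k^{j_0}/j_0!\le1/(2bK)$ for large $i$. Applying \eqref{rec} $J-1$ times we obtain $u_{i-m}(S/2)\le1/(2bK)$. Now use \eqref{enter} with $y_0=x$ and with the site $y\in Y$ above $z$. It shows that $z$ is emptied by time $S$ with probability at most $e^{-cm}$. \qed

\section{Persistence of zeros in a subtree}\label{s:pers}

From now on $q\in(0,1)$ is arbitrary unless stated otherwise, and the process runs on $T$. Given an integer $R$ and a site $x$ of height at least $R$, we put
\[
B_x=\{y\in T_x\colon d(x,y)\ge R\},\qquad \tau_x=\inf\{t\ge0\colon B_x\text{ is filled in }\eta_t\}.
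\]

\begin{Proposition}\label{pers}
There is $R=R(k,q)$ such that, for all $h$, all $x$ of height at least $R$, all $t\ge0$ and every $\eta$ with $N$ empty sites in $B_x$,
\[
\bbP_\eta(t<\tau_x\le t+1)\le C\exp\big(-c\min\{t-CN,\,|T_x|\}\big).
\]
\end{Proposition}

The proof is an entropy production argument in the spirit of Holley and Stroock \cite{HS}, applied to the process conditioned on the event to be estimated. A subtree which is neither filled nor close to equilibrium loses relative entropy at a rate bounded below. The parent of $x$ can supply entropy at a bounded rate, but this rate may be the larger of the two. We show that only an arbitrarily small part of the supply reaches a suitable depth.

\subsection{Preliminary inequalities}
For a set $A$ let $c_y^A$ be the indicator that $y$ has an empty neighbour in $A$, and put $\cD_A(g)=\sum_{y\in A}\mu(c^A_y\Var_yg)$. In the following known result, the second inequality follows from the first by a standard bound \cite{DS}.

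\begin{Proposition}[{\cite[Theorem 6.4]{CMRT2}, \cite[Proposition 3.4]{BCMRT}}]\label{gap}
There are $\gamma,\alpha>0$, depending only on $k$ and $q$, such that for every connected $A\subset T$ and every $g$
\[
\gamma\Var_{\hat\mu_A}(g)\le\sum_{y\in A}\hat\mu_A(c_y^A\Var_yg),\qquad
\Ent_{\hat\mu_A}(g^2)\le\alpha|A|\sum_{y\in A}\hat\mu_A(c_y^A\Var_yg).
\]
\end{Proposition}

Let $A$ be connected and $y\in A$. Let $F$ be an event which depends only on $A$ and on which $A$ is not filled. Fixing the variables outside $A$ and comparing $g$ with $\hat\mu_A(g)$, we deduce
\begin{align}
\mu\big(\one_{\{A\setminus\{y\}\text{ not filled}\}}\Var_yg\big)&\le\gamma^{-1}\cD_A(g),\label{g1}\\
\mu(\one_F\,g^2)&\le2\hat\mu_A(F)\mu(g^2)+2\gamma^{-1}\cD_A(g).\label{g2}
\end{align}
We shall also use the convexity of $(a,a')\mapsto(\sqrt a-\sqrt{a'})^2$. It implies that $\cD_A(\sqrt f)$ does not increase when $f\ge0$ is averaged over variables outside $A$.

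\subsection{The entropy of the conditioned process}
Fix $R,x,\eta,t$ and let
\[
E=\{\tau_x>t,\ B_x\text{ is filled at time }t+1\}.
\]
Once filled, $B_x$ stays filled until one of its $k^R$ top sites rings. Therefore $\bbP_\eta(t<\tau_x\le t+1)\le e^{k^R}\bbP_\eta(E)$. We may assume that $\bbP_\eta(E)>0$, and we set
\[
\bbQ=\bbP_\eta(\cdot\mid E),\qquad I=-\log\bbP_\eta(E).
\]
Our goal is a lower bound on $I$.

Let $n=|T_x|$. For $0\le r\le R$ let $\Lambda_r=\{y\in T_x\colon d(x,y)\ge r\}$. This is a union of $k^r$ subtrees of equal size $n_r\ge n/(2k^R)$. Let $f^r_s$ be the density with respect to $\mu$ of the $\bbQ$-law of $\eta_s$ restricted to $\Lambda_r$, and let $H_r(s)=\mu(f_s^r\log f_s^r)$. Writing $C_R$ for constants that may also depend on $R$, the chain rule for the entropy gives
\begin{equation}\label{chain}
0\le H_0(s)-H_r(s)\le C_R .
\end{equation}

Put $\ell^r_s(\omega,y)=\log(f^r_s(\omega^y)/f^r_s(\omega))$. For $0\le a\le b\le t+1$ and a function $u$, let $\Sigma(u)$ be the sum of $u_s(\eta_{s-},y)$ over all flips, at a site $y$ and a time $s\in(a,b]$. Then
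\begin{align}
H_r(b)-H_r(a)&=\bbE_\bbQ\Sigma(\ell^r),\label{dH}\\
\bbE_\bbQ\Sigma(u)&\le I+\int_a^bX_s(u)\,ds,\label{DV}
\end{align}
where
\[
X_s(u)=\bbE_\bbQ\sum_y(c_y\pi_y)(\eta_s)\big(e^{u_s(\eta_s,y)}-1\big).
\]
Identity \eqref{dH} is obtained by differentiating $H_r$. For \eqref{DV}, the variable $\exp\{\Sigma(u)-\int_a^b\sum_yc_y\pi_y(e^u-1)\,ds\}$ has $\bbP_\eta$-mean at most $1$. Its $\bbQ$-mean is thus at most $e^I$, and Jensen's inequality applies.

Zeros of the densities cause no difficulty. By the Markov property, on each of the intervals $(0,t)$ and $(t,t+1)$ the function $s\mapsto f_s^r(\omega)$ is the restriction of an entire function, and it is either positive or identically zero. The logarithms are therefore integrable in time. States with zero density are $\bbQ$-almost surely not visited, and terms starting from them are read as $0$.

Take $u=\ell^0/2$. By detailed balance, the flips with $c_y^{\Lambda_0}=1$ contribute $-\cD_{\Lambda_0}(\sqrt{f_s^0})$ to $X_s(u)$. The only other flips in $\Lambda_0$ occur at $x$, and by the Cauchy--Schwarz inequality they contribute at most $1$. Hence
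\begin{equation}\label{crude}
H_0(b)-H_0(a)+2D\le2I+2(b-a),\qquad D:=\int_a^b\cD_{\Lambda_0}\big(\sqrt{f^0_s}\big)\,ds .
\end{equation}
The next lemma makes the coefficient of $b-a$ small.

\begin{Lemma}\label{screen}
For every $\delta>0$ there is $R=R(k,q,\delta)$ such that, for every $[a,b]\subset[0,t+1]$, some $r<R$ satisfies
\[
H_r(b)-H_r(a)+2\int_a^b\cD_{\Lambda_r}\big(\sqrt{f_s^r}\big)\,ds\le(R+1)I+\delta(b-a)+\delta D .
\]
\end{Lemma}

\begin{proof}
For $r\ge2$ let $w_r$ be the least positive integer with $p^{k^{w_r}}\le k^{-2r}$, so that $w_r\le C\log r$. Suppose that $r+w_r<R$. For $y\in T_x$ at distance $r$ from $x$, let $S_y$ be the set of sites of $T_y$ within distance $w_r$ of $y$, and let $S_y^+=S_y\cup\{\bar y\}$.

We divide the allowed flips at sites $y\in\Lambda_r$ into three classes. Class 1 consists of those with $c_y^{\Lambda_r}=1$. For any other flip, $d(x,y)=r$ and $\bar y$ is empty. Such a flip is in class 2 if $S_y\setminus\{y\}$ is not filled, and in class 3 otherwise. Let $u_1=\ell^r/2$ on classes 1 and 2, and $u_2=\ell^r/r$ on class 3, both being zero elsewhere. By \eqref{dH} and \eqref{DV},
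\begin{equation}\label{split}
H_r(b)-H_r(a)\le(r+2)I+\int_a^b\big(2X_s(u_1)+rX_s(u_2)\big)\,ds .
\end{equation}

We drop the time index and write $f=f^r$. Class 1 contributes $-\cD_{\Lambda_r}(\sqrt f)$ to $X(u_1)$. Fix now $y$ at distance $r$ from $x$. For a configuration $\omega$ on $\Lambda_r$ put
\[
\varphi(\omega)=\bbQ\big(\eta_s=\omega\text{ on }\Lambda_r,\ \eta_s(\bar y)=0\big)/\mu(\omega)\le f(\omega),
\]
and let $f',\varphi'$ denote the values of $f,\varphi$ at $\omega^y$.

\smallskip\noindent\emph{Class 2.} A pair $\{\omega,\omega^y\}$ contributes $\mu(\omega)\pi_y(\omega)$ times
\[
\varphi\big(\sqrt{f'/f}-1\big)+\varphi'\big(\sqrt{f/f'}-1\big)=\big(\sqrt{f'}-\sqrt f\big)\Big(\frac\varphi{\sqrt f}-\frac{\varphi'}{\sqrt{f'}}\Big).
\]
The contribution is nonpositive if $ff'=0$. Otherwise we may assume that $f'\ge f$, and then
\[
\frac\varphi{\sqrt f}-\frac{\varphi'}{\sqrt{f'}}=\frac{\varphi-\varphi'}{\sqrt{f'}}+\frac{\varphi\,(\sqrt{f'}-\sqrt f)}{\sqrt{ff'}}\le2\big|\sqrt\varphi-\sqrt{\varphi'}\big|+\sqrt{f'}-\sqrt f .
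\]
The product is thus at most $2(\sqrt{f'}-\sqrt f)^2+(\sqrt\varphi-\sqrt{\varphi'})^2$. Summing over the pairs and using \eqref{g1} and convexity, the flips of class 2 at $y$ contribute at most
\[
2\gamma^{-1}\cD_{S_y}\big(\sqrt f\big)+\mu\big(\one_{\{\bar y\text{ empty}\}}\Var_y\sqrt{f^0}\big)\le C\,\cD_{S_y^+}\big(\sqrt{f^0}\big).
\]

\noindent\emph{Class 3.} Distinguishing whether $(f'/f)^{1/r}$ exceeds $k^2$ or not, we find
\[
\varphi\,(f'/f)^{1/r}\le k^2\varphi+k^{2-2r}f' .
\]
By detailed balance $\mu(\pi_yf')=\mu(\pi_yf)\le1$. Hence the flips of class 3 at $y$ contribute to $X(u_2)$ at most $k^2\mu(\one_Ff^0)+k^{2-2r}$, where $F$ is the event that $\bar y$ is empty and $S_y\setminus\{y\}$ is filled. We have $\hat\mu_{S_y^+}(F)\le p^{|S_y|-1}\le k^{-2r}$. By \eqref{g2}, the contribution is at most $C\,\cD_{S_y^+}(\sqrt{f^0})+Ck^{-2r}$.

\smallskip
Let $D_j$ be the part of $D$ that comes from the sites at distance $j$ from $x$, so that $\sum_jD_j=D$. Summing over the $k^r$ sites $y$, we obtain from \eqref{split}
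\begin{multline*}
H_r(b)-H_r(a)+2\int_a^b\cD_{\Lambda_r}\big(\sqrt{f_s^r}\big)\,ds\\
\le(r+2)I+C_1rk^{-r}(b-a)+C_1r\sum_{j=r-1}^{r+w_r}D_j,
\end{multline*}
with $C_1=C_1(k,q)$.

Choose $r_1\ge2$ such that $C_1rk^{-r}\le\delta$ for all $r\ge r_1$, and define $r_{i+1}=r_i+w_{r_i}+2$. The intervals $[r_i-1,r_i+w_{r_i}]$ are disjoint. Since $r_i=O(i\log i)$, there is $J$ with $\sum_{i\le J}1/r_i\ge C_1/\delta$. Set $R=r_{J+1}$. For at least one $i\le J$, the sum of the $D_j$ over the $i$-th interval is at most $\delta D/(C_1r_i)$. The lemma holds with $r=r_i$.
\end{proof}

\subsection{Proof of Proposition \ref{pers}}
Let $\gamma_0=\log(1/p)/(2\alpha)$, and let $R$ be given by Lemma \ref{screen} with $\delta=\min\{1,\gamma_0/2\}$. We compare the entropy with that of the filled configuration by setting
\[
\Psi(s)=n\log(1/p)-H_0(s).
\]
This function is continuous. Since $\Lambda_R=B_x$ is filled at time $t+1$ under $\bbQ$, we have
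\begin{equation}\label{ends}
\Psi(0)\ge-N\log(1/q)-C,\qquad\Psi(t+1)\le C .
\end{equation}

Let $s\le t$ and $r\le R$. Under $\bbQ$, at least one of the $k^r$ subtrees forming $\Lambda_r$ is not filled at time $s$. Decompose the entropy according to which subtrees are filled. Given this information, $\mu$ is a product of measures $\hat\mu_A$ and of point masses. Proposition \ref{gap} and the tensorization of the log-Sobolev inequality give
\[
H_r(s)\le(k^r-1)n_r\log(1/p)+k^r\log(1/q)+\alpha n_r\cD_{\Lambda_r}\big(\sqrt{f_s^r}\big).
\]
By \eqref{chain} this yields $\Psi(s)+C\ge n_r\big(\log(1/p)-\alpha\cD_{\Lambda_r}(\sqrt{f_s^r})\big)$. The proposition is trivial for bounded $n$, so we assume that $n$ is large. Then there is $\epsilon=\epsilon(k,q)>0$ such that, with $U=\epsilon n$,
\begin{equation}\label{diss}
s\le t,\quad\Psi(s)\le5U\quad\Longrightarrow\quad\cD_{\Lambda_r}\big(\sqrt{f_s^r}\big)\ge\gamma_0\ \text{ for all }r\le R .
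\end{equation}

If $I>U$ there is nothing to prove, so let $I\le U$. By \eqref{crude} and \eqref{ends}, $\Psi(s)\le C+4U\le5U$ for all $s\in[0,t]$ with $s\ge t-U$. Let $a$ be the last time in $[0,t-U]$ at which $\Psi\ge0$, and let $a=0$ if there is no such time. Then \eqref{diss} applies on all of $(a,t]$.

Apply Lemma \ref{screen} to $[a,t+1]$ and bound $D$ by \eqref{crude}. With \eqref{chain} we get
\[
2\gamma_0(t-a)\le\big(1+\tfrac\delta2\big)\big(\Psi(t+1)-\Psi(a)\big)+(R+2)I+2\delta(t+1-a)+C,
\]
and therefore
\[
\gamma_0(t-a)\le2\max\{-\Psi(a),0\}+C(1+I).
\]
There are two cases. If $\Psi(a)\ge0$ and $t-a\ge U$, then $I\ge cn-C$. Otherwise $a=0$, and \eqref{ends} gives $I\ge ct-CN-C$. \qed

\medskip
From now on $R$ is fixed as in Proposition \ref{pers}.

\begin{Corollary}\label{seed}
Suppose that $\eta$ has exactly one empty site in $B_x$, at distance $R+j$ from $x$. Then $\bbP_\eta(\tau_x\le t)\le Ce^{-cj}+Cte^{-c|T_x|}$ for all $t\ge1$.
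\end{Corollary}

\begin{proof}
Let $z_0,\dots,z_j$ be the path from the top level of $B_x$ to the empty site. When $T_{z_i}$ is filled for the first time, the flip occurs at $z_i$ and the parent of $z_i$ is empty. Hence the clocks of $z_j,\dots,z_0$ ring in this order by time $\tau_x$, and $\bbP_\eta(\tau_x\le j/6)\le2^{-j}$. For larger times we sum the bound of Proposition \ref{pers} with $N=1$.
\end{proof}

\section{From one empty site to equilibrium}\label{s:cells}

In this section $h$ is large. Let $A_0=A_0(k,q)$ be a large constant, and let $\ell$ be the least integer with $k^\ell\ge A_0h$. A \emph{cell} is a subtree $T_x$ with $x$ of height $\ell$. It has $O(h)$ sites. By Proposition \ref{pers}, if $A_0$ is large enough there is an integer $L$ of order $h$ such that, for every cell $T_x$,
\[
\sup_\eta\bbP_\eta(L<\tau_x\le L+1)\le k^{-3h}.
\]
We say that the cell $T_x$ is \emph{lit} by time $t$ if $B_x$ has contained an empty site throughout some interval of length $L+1$ inside $[0,t]$. Let $\cG$ be the event that, for every cell, $B_x$ is never filled between the time at which the cell is lit and the time $k^h$. The Markov property at integer times and a union bound give, for every initial configuration,
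\begin{equation}\label{G}
\bbP_\eta(\cG^c)\le k^{-h}.
\end{equation}

\subsection{Lighting a cell}

\begin{Lemma}\label{move}
There is $\kappa=\kappa(k,q)\in(0,1)$ such that the following holds. If $y$ is empty at time $0$ and $d(y,z)=j$, then $z$ is empty at time $j$ with probability at least $\kappa^j$. If moreover $z\in B_x$ and $B_x$ is filled at time $0$, then with probability at least $\kappa^j$ the site $z$ is the only empty site of $B_x$ at time $j$.
\end{Lemma}

\begin{proof}
Let $y=y_0,\dots,y_j=z$ be the geodesic. During $(i-1,i]$ we ask that $y_i$ rings with coin $0$, that then $y_{i-1}$ rings with coin $1$, and that no other ring occurs within distance one of these two sites. For the second claim we also forbid any other ring at the $k^R$ top sites of $B_x$. Each step has probability bounded below.
\end{proof}

\begin{Lemma}\label{light}
A cell that contains an empty site at time $0$ is lit by time $3L$ with probability at least $c$.
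\end{Lemma}

\begin{proof}
Let $T_x$ be the cell. It is lit if $\tau_x>L+1$. Otherwise, at time $\tau_x$ the set $B_x$ is filled and $T_x\setminus B_x$ contains an empty site. This is the initial one if $\tau_x=0$, and the one that allowed the last flip if $\tau_x>0$. Fix a large constant $j$. By Lemma \ref{move}, with probability at least $\kappa^{2R+j}$ we reach within time $2R+j$ a configuration as in Corollary \ref{seed}. From there $B_x$ keeps an empty site for a time $L+1$ with probability at least $1/2$.
\end{proof}

\begin{Lemma}\label{descent}
Let $x$ have height at least $\ell$ and suppose that $T_x$ is not filled at time $0$. With probability at least $h^{-C}$, some cell of $T_x$ is lit by time $h^C$.
\end{Lemma}

\begin{proof}
Choose $j=O(\log h)$ so that the term $Ce^{-cj}$ of Corollary \ref{seed} is at most $h^{-2}$. Call a site \emph{low} if its height is at most $\ell+R+j$. By Lemmas \ref{move} and \ref{light}, it suffices to show that a low site of $T_x$ is empty before time $h^C$ with probability at least $h^{-C}$.

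Put $s=R+j+1$ and $M=\lceil h\kappa^{-s}\rceil\le h^C$. We keep a marked site $v$, initially $x$, and inspect the process at times $0,s,2s,\dots$. We stop if $T_v$ is filled or contains a low empty site. Otherwise we make a trial. Choose an empty site $y\in T_v$ of minimal height, a child $y'$ of $y$, and a site $z\in T_{y'}$ with $d(y',z)=R+j$. The trial succeeds if, at the next inspection, $z$ is the only empty site of $B_{y'}$. In that case the mark moves to $y'$.

The subtree $T_{y'}$ is filled at the start of the trial, so by Lemma \ref{move} each trial succeeds with conditional probability at least $\kappa^s$. Each success lowers the mark, so there are at most $h$ of them. After a success, $M$ consecutive failures have probability at most $e^{-h}$. By Corollary \ref{seed}, the newly marked subtree is filled within time $2shM$ with probability at most $2h^{-2}$. Hence, if the first trial succeeds, then with probability at least $1/2$ we stop by time $2shM$ at a low empty site. The claim follows since $\kappa^s\ge h^{-C}$.
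\end{proof}

\subsection{Relaxation when no cell is filled}
The next lemma applies the restricted chain method of \cite[Section 3]{BCMRT}.

\begin{Lemma}\label{relax}
There is $t_0\le Ch^2$ with the following property. Let $y$ have height at least $\ell$, and consider FA1f on the graph $T_y$ alone. For every initial configuration and every set $F$ of configurations,
\[
\bbP\big(\eta_{t_0}\in F,\text{ and no cell is filled at any time in }[0,t_0]\big)\le\mu(F)+1/h .
\]
\end{Lemma}

\begin{proof}
Order the children of every site. Attach each site of height larger than $\ell$ to the cell that is reached from it by always moving to the first child. This partitions $T_y$ into connected blocks of size $O(h)$, each containing one cell.

Suppress all flips that would fill a block. The resulting chain agrees with FA1f as long as no cell has been filled. It is reversible for the product $\tilde\mu$ of the measures $\hat\mu_A$ over the blocks $A$. A flip allowed by an empty neighbour in the same block is never suppressed. By Proposition \ref{gap} and tensorization, the log-Sobolev constant of the chain is therefore $O(h)$. Its relative entropy at time $t$ is at most $Ck^he^{-ct/h}$, so at time $t_0=Ch^2$ its law is within $1/(2h)$ of $\tilde\mu$ in total variation. Finally $\|\tilde\mu-\mu\|_{\rm TV}\le k^hp^{A_0h}\le1/(2h)$ when $A_0$ is large.
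\end{proof}

\begin{Corollary}\label{finish}
Suppose that $t_1+t_0\le k^h$ and that, from every $\eta\not\equiv1$, all cells are lit by time $t_1$ with probability at least $7/8$. Then $\Tmix(h)\le t_1+t_0$.
\end{Corollary}

\begin{proof}
Use \eqref{G}, and apply Lemma \ref{relax} to the root at time $t_1$. We get $\bbP_\eta(\eta_{t_1+t_0}\in F)\le\mu(F)+1/8+o(1)$ uniformly in $F$ and $\eta$. Moreover $\|\mu-\hat\mu_T\|_{\rm TV}=o(1)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}

It is enough to consider large $h$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $m=\lceil\sqrt h\rceil$. Let $y,z$ be sites of height at least $\ell$ with $d(y,z)\le2m$. As long as the parent of $y$ is filled, $T_y$ evolves as FA1f on $T_y$ alone. Apply Lemma \ref{relax} with $F=\{\eta(y)=1\}$. From any configuration, with probability at least $q/2$, one of the following happens by time $t_0$: a cell of $T_y$ is filled, or $y$ is empty, or the parent of $y$ is empty.

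In the last two cases we use Lemma \ref{move} to empty $z$, and then Lemma \ref{descent}. Thus, with probability at least $\kappa^{2m+1}h^{-C}$, within time $h^C$ a cell of $T_y$ is filled or a cell of $T_z$ is lit. Repeating the attempt, we find an integer $W\le e^{C\sqrt h}$ such that this happens within time $W$ with probability at least $1-k^{-5h}$. Since $T$ is never filled, Lemma \ref{descent} also allows us to require that some cell is lit by time $W$ with the same probability.

Take a union bound over $y,z$ and over the integer starting times, and intersect with $\cG$. With probability $1-o(1)$, uniformly in $\eta\not\equiv1$, the following two statements hold.
\begin{enumerate}
\item[(a)] Some cell is lit by time $W$.
\item[(b)] For all $y,z$ as above and all integers $t\le k^h-W$, if all cells of $T_y$ are lit by time $t$, then some cell of $T_z$ is lit by time $t+W$.
\end{enumerate}

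We work on this event and put $F_i=(2^i-1)W$. We claim that, if $x$ has height in $[\ell,\ell+im]$ and one cell of $T_x$ is lit by an integer time $t\le k^h-F_i$, then all cells of $T_x$ are lit by time $t+F_i$.

This is clear for $i=0$. For the step from $i$ to $i+1$ we may assume that $x$ has height larger than $\ell+im$. Let $Y$ be the set of sites of height $\ell+im$ in $T_x$. They are within distance $2m$ of each other. The lit cell lies in $T_y$ for some $y\in Y$, so all cells of $T_y$ are lit by time $t+F_i$. By (b), every $T_z$ with $z\in Y$ has a lit cell by time $t+F_i+W$. All cells of $T_x$ are then lit by time $t+2F_i+W=t+F_{i+1}$, which proves the claim.

By (a) and the claim with $i=m$, all cells of $T$ are lit by time $2^mW\le e^{C\sqrt h}$. Corollary \ref{finish} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Start with the root as the only empty site, and apply Proposition \ref{slow} to each child of the root. The fraction of empty leaves at time $e^{c\sqrt{h-1}}$ tends to $0$ in probability. Under $\hat\mu_T$ this fraction tends to $q$. Hence the total variation distance at that time tends to $1$.
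\end{proof}

For the last part we need a hitting estimate, which we prove afterwards.

\begin{Proposition}\label{hit}
Assume that $q>1/2$ or $q\ge4/\sqrt k$. For large $h$, for every $x$ of height $\ell$ and every $\eta\not\equiv1$, the site $x$ is empty at some time before $Ch$ with probability at least $c$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Proposition \ref{hit} and Lemma \ref{light}, from any $\eta\not\equiv1$ a given cell is lit within time $Ch$ with probability at least $c$. After $O(h)$ attempts it is lit with probability at least $1-k^{-2h}$. Corollary \ref{finish} thus applies with $t_1=O(h^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hit}]
For $q>1/2$ we use the observation of \cite[Section 4]{BCMRT}. While it is positive, $\xi^x$ decreases by one at rate at least $q$. It increases at rate at most $p$, and only by one. So it reaches $0$ in mean time at most $2h/(q-p)$.

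Assume now that $kq^2\ge16$. As in \cite{BDT} we compare with a threshold contact process $\zeta$ built from the same rings. A coin $1$ always fills the site, and a coin $0$ empties it if it has an empty neighbour. This process is monotone. If its empty sites are initially empty for FA1f, they remain so at all times. The same is true when $\zeta$ is restricted to a set of sites, all other sites being kept filled.

\smallskip\noindent\emph{Step 1.}
Run $\zeta$ on the infinite rooted $k$-ary tree with only the root empty, and let $f(t)$ be the probability that the root is empty at time $t$. We claim that $f(t)>q/4$ for all $t$. Otherwise let $t$ be the first time with $f(t)=q/4$. Since $f(t)\ge e^{-t}$, we have $t>1$.

With probability $e^{-1}$ the root does not ring during $[0,1]$. In that case each child is emptied during $[0,1]$ with probability $1-e^{-q}\ge q/2$, and it then starts an independent copy of the process in its own subtree. Hence, at any time $s\in[1,t]$, some child is empty with probability at least $e^{-1}(1-e^{-kq^2/8})>1/4$. Decomposing according to the last ring of the root,
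\[
f(t)\ge e^{-t}+\frac q4\int_1^te^{-(t-s)}\,ds>\frac q4,
\]
which is a contradiction.

\smallskip\noindent\emph{Step 2.}
Let $\epsilon>0$, and let $j,S,H$ be integers to be chosen, with $H>j$. Consider a geodesic $x_0,\dots,x_n$ of sites of height larger than $H$. Since $k\ge3$, each $x_i$ has a child $y_i$ off the geodesic. Let $U_i$ consist of $x_i$ and of the sites of $T_{y_i}$ within distance $H$ of $y_i$. Let $Z_i$ be the set of the $k^j$ sites of $T_{y_i}$ at distance $j$ from $y_i$. We call $i$ \emph{charged} if at least $N=qk^j/8$ sites of $Z_i$ are empty. We claim that $j,S,H$ can be chosen so that, if $i$ is charged at time $0$, then with probability at least $1-\epsilon$ the process restricted to $U_i\cup U_{i+1}$ charges both $i$ and $i+1$ at time $S$.

Suppose first that the subtrees are infinite. By Step 1, each empty site of $Z_i$, using only its own subtree, is empty at $qS/8$ or more of the times $0,1,\dots,S-1$ with probability at least $q/8$. These events are independent. Whenever $Z_i$ has an empty site, all of $Z_i\cup Z_{i+1}$ is empty one time unit later with probability at least some $\kappa_j>0$. Thus $Z_i\cup Z_{i+1}$ is entirely empty at a stopping time not larger than $S$, except with probability
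\[
(1-q/8)^N+(1-\kappa_j)^{qS/8}.
\]
From that time on, restrict the process to the subtrees of the sites of $Z_i\cup Z_{i+1}$. These sites are then empty at time $S$ independently, each with probability at least $q/4$. The claim follows by taking first $j$ and then $S$ large, and finally $H$ large by finite speed of propagation.

\smallskip\noindent\emph{Step 3.}
Declare $(i,l)$ open if $i$ is not charged at time $lS$, or if the event of Step 2 occurs during $[lS,(l+1)S]$. Given the past, each row is a $1$-dependent field of density at least $1-\epsilon$. By \cite{LSS}, for small $\epsilon$ the open sites dominate an independent field whose density is as close to $1$ as we wish. Consider oriented percolation with steps from $(i,l)$ to $(i,l+1)$ and $(i+1,l+1)$. At densities close to $1$, the cluster of $(0,0)$ reaches column $n$ within $2n$ steps with probability at least $1/2$, for every $n$ \cite{D}. So if $0$ is charged, then $x_n$ is emptied within time $2nS$, or $n$ is charged within that time, with probability at least $1/2$. In the second case Lemma \ref{move} empties $x_n$ with probability at least $\kappa^{j+1}$.

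Finally take an empty site of $\eta$, and let $x_0$ be the first site of height larger than $H$ on its path to the root. For large $h$ the geodesic from $x_0$ to $x_n=x$ stays above height $H$, and $n\le2h$. The index $0$ is charged at time $1$ with probability at least $c$. This proves the proposition.
\end{proof}

\section{Infinite trees}\label{s:inf}

For a set $S$ of sites, let $\nu_S$ be the law which equals $\mu$ on $S$ and under which the complement of $S$ is filled. The next lemma rests on a duality of the type introduced in \cite{SL}. The corresponding positivity of centred moments for FA1f appears in \cite{GM}.

\begin{Lemma}\label{dual}
On any graph of bounded degree, for every site $z$ and every $t$, the function $\Phi(S)=\bbP_{\nu_S}(\eta_t(z)=0)$ is increasing and subadditive in $S$, and $\Phi(V)=q$.
\end{Lemma}

\begin{proof}
By finite speed of propagation we may assume that the graph is finite. Put $\chi_y=(\eta(y)-p)/q$ and $\chi_A=\prod_{y\in A}\chi_y$. Let $N_x$ be the set of neighbours of $x$. Since $\eta(y)\chi_y=\eta(y)=p+q\chi_y$, we have
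\[
\cL\chi_A=-\sum_{x\in A}c_x\chi_A=\sum_{x\in A}\Big(\chi_{A\setminus N_x}\prod_{y\in N_x}(p+q\chi_y)-\chi_A\Big).
\]
As a function of $A$, the right-hand side is the action of the generator of a Markov chain $A_t$. In this chain each $x\in A$, at rate one, replaces $A\cap N_x$ by a Bernoulli$(q)$ subset of $N_x$. Since $\nu_S(\chi_A)=\one_{\{A\cap S=\emptyset\}}$, we obtain
\[
\Phi(S)=q\,\bbP\big(A_t\cap S\ne\emptyset\mid A_0=\{z\}\big).
\]
The set $A_t$ is never empty, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
(i) All sites are regular, and every vacancy descends from an initial one. If there are $N$ initial vacancies, Lemma \ref{lyap} shows that a given site is empty at time $t$ with probability at most $2Ne^{-\lambda t}$.

\smallskip
(ii) Fix a site $o$, and let $S$ consist of $o$ and of one of the $k+1$ branches at $o$. The $k+1$ sets of this form cover the tree. By symmetry and Lemma \ref{dual},
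\[
\bbP_{\nu_S}(\eta_t(o)=0)\ge q/(k+1)\qquad\text{for all }t .
\]
On the other hand, a vacancy on $z\notin S$ descends from a vacancy on $o$, and these are born at rate at most one. By Lemma \ref{lyap},
\[
\bbP_{\nu_S}(\eta_t(z)=0)\le2(1+1/\lambda)\beta^{d(o,z)}\qquad\text{for all }t .
\]
Any limit point of the time averages of the law of $\eta_t$ is stationary and satisfies both bounds. Its density of empty sites is not constant in space, so it is not a mixture of $\mu$ and of the filled configuration.

\smallskip
(iii) Let $z=x_0$, let $S_i$ be the complement of $T_{x_i}$, and set $\nu=\sum_{i\ge1}2^{-i}\nu_{S_i}$. On the ray going up from any site $x$, all sites at distance larger than $i$ from $x$ belong to $S_i$. Hence $\nu_{S_i}(\xi^x>i+l)\le p^l$, and $\sup_x\nu(\theta^{\xi^x})<\infty$ for $1<\theta<\min\{2,1/p\}$.

By Lemma \ref{dual}, $\bbP_{\nu_{S_i}}(\eta_t(z)=0)\le q$ for every $i$. By Proposition \ref{slow}, this probability is at most $q/2$ when $t$ is large and $i=\lceil C(\log t)^2\rceil$. For this value of $i$,
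\[
q-\bbP_\nu(\eta_t(z)=0)\ge2^{-i}q/2\ge e^{-C(\log t)^2}.\qedhere
\]
\end{proof}

\end{document}
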